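\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Domains without pseudoconvex slices]
{Strictly $q$-pseudoconvex domains without pseudoconvex slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
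For $2\le q\le n-1$, we construct a bounded strictly $q$-pseudoconvex domain in $\C^n$, with real-analytic boundary, that has no pseudoconvex transversal slice of dimension $n-q+1$ through any point of an open piece of the boundary. This answers a question of Ioni\c{t}\u{a} and Preda. More generally, every transversal slice of positive codimension through such a point has fewer than $n-q$ nonnegative Levi eigenvalues somewhere.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper is concerned with the slices of a $q$-pseudoconvex domain by complex submanifolds. Let $\Omega\subset\C^n$ be a bounded domain with smooth boundary $b\Omega$ and defining function $r$, negative in $\Omega$. We write
$$
\cL_r(v)=\sum_{j,k}\frac{\partial^2r}{\partial Z_j\partial\bar Z_k}\,v_j\bar v_k,
\qquad T^c_pb\Omega=\ker\partial r(p).
$$
The restriction of $\cL_r$ to $T^c_pb\Omega$ is the {\it Levi form} at $p$. The domain is {\it strictly $q$-pseudoconvex} if the Levi form has at least $n-q$ positive eigenvalues at every boundary point. This is the indexing of Andreotti and Grauert \cite{AG}, in which $q=1$ means strictly pseudoconvex. Near each boundary point of such a domain there is a small complex manifold of dimension $n-q+1$, transversal to $b\Omega$, in which $\Omega$ is strictly pseudoconvex. We ask whether such a manifold can be found globally.

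Let us fix some terminology. A {\it slice} of $\Omega$ is a closed, pure-dimensional complex submanifold $X$ of some open neighborhood of $b\Omega$ that is transversal to $b\Omega$. Then $r|_X$ is a defining function for $X\cap\Omega$ along $X\cap b\Omega$. The {\it Levi form of the slice} at $p\in X\cap b\Omega$ is the restriction of $\cL_r$ to $T_pX\cap T^c_pb\Omega$, a space of dimension $\dim X-1$. The slice is {\it pseudoconvex} if this form is positive semidefinite for all $p$, and {\it strictly pseudoconvex} if it is positive definite for all $p$.

Ioni\c{t}\u{a} and Preda posed the following question \cite[Problem 4.1]{IP}.

\medskip
\noindent{\bf Problem.} {\it Let $\Omega\subset\C^n$ be strictly $q$-pseudoconvex, where $1<q\le n$, and let $p\in b\Omega$. Is there a closed submanifold $X\subset\C^n$ of dimension $n-q+1$ that is a holomorphic complete intersection, contains $p$, meets $b\Omega$ transversally, and has $X\cap\Omega$ strictly pseudoconvex?}
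\medskip

The question comes from the Levi problem for the $q$-holomorphic functions of Basener \cite{Ba}, who solved that problem locally. It is shown in \cite{IP} that a bounded, smoothly bounded, strictly $q$-pseudoconvex domain is $q$-holomorphically convex if such slices exist. An affirmative answer would therefore give the global form of Basener's theorem.

The obstruction we shall find is not specific to complex submanifolds. Let $M$ be a compact smooth manifold without boundary. We call a smooth map $F\colon M\to b\Omega$ {\it $q$-admissible} if, for each $m\in M$, the space $dF(T_mM)$ contains an $(n-q)$-dimensional complex subspace of $T^c_{F(m)}b\Omega$ on which the Levi form is positive semidefinite. Our main result is the following.

\begin{Thm}\label{t:main}
Let $2\le q\le n-1$. There are a bounded strictly $q$-pseudoconvex domain $\Omega\subset\C^n$ with real-analytic boundary, and a nonempty open set $U\subset b\Omega$, with the following properties.

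\smallskip
{\rm (i)} If $F\colon M\to b\Omega$ is $q$-admissible and $F(M)$ meets $U$, then $\dim M\ge 2n-1$.

\smallskip
{\rm (ii)} If $X$ is a slice of $\Omega$ with $\dim X<n$ and $X$ meets $U$, then at some point of $X\cap b\Omega$ the Levi form of the slice has fewer than $n-q$ nonnegative eigenvalues. In particular, no pseudoconvex slice of dimension $n-q+1$ meets $U$.

\smallskip
Every sufficiently small $C^2$ perturbation of $\Omega$ with smooth boundary also has such a set $U$.
\end{Thm}

Together with the elementary case $q=n$ (Proposition \ref{p:lines}), this decides the Problem for all $n$ and $q$.

\begin{Cor}\label{c:problem}
For bounded domains with smooth boundary, the answer to the Problem is affirmative if $q=n$ and negative if $2\le q\le n-1$.
\end{Cor}

\begin{Rem}
Theorem \ref{t:main} excludes more than the Problem asks for. The manifold $X$ need not be a complete intersection, it need only be defined near $b\Omega$, and it need only be weakly pseudoconvex. Taking $\dim X=n-1$ in (ii), we also see that no hypersurface slice through a point of $U$ is $(q-1)$-pseudoconvex. Thus even the first step of an induction on $q$ by slicing can fail.
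\end{Rem}

\begin{Rem}
The dimension $n-q+1$ is the first in which there is an obstruction: strictly pseudoconvex slices of every smaller positive dimension pass through every boundary point (Proposition \ref{p:small}). Also, $U$ cannot be all of $b\Omega$. A bounded domain has a strongly convex boundary point, and small strictly pseudoconvex slices of every positive dimension less than $n$ pass through it.
\end{Rem}

The next example indicates how $\Omega$ will be built.

\begin{Ex}
Consider $\{(x,y)\in\C^{n-q}\times\C^q\colon |y|>1\}$. Its Levi form is negative semidefinite, with null space $\C^{n-q}\times\{0\}$. The boundary of a pseudoconvex slice of dimension $n-q+1$ must be tangent to this null space. It is therefore the product of $\C^{n-q}$ with a finite union of closed curves in the sphere $\{|y|=1\}$. Such slices exist; one may take $\C^{n-q}$ times a line through $0$. We shall deform the hypersurface so that following the null space around certain loops in $\C^{n-q}$ induces prescribed contact transformations of the sphere. After the domain is made strictly $q$-pseudoconvex, the curves must still be almost invariant under these transformations, and for a suitable choice this is impossible.
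\end{Ex}

There are earlier nonexistence results of a related kind. Forstneri\v{c} and Globevnik \cite{FG} and Dor \cite{Dor} found nonpseudoconvex domains in $\C^n$ that lack proper holomorphic discs, through a given point in the first case and altogether in the second. Drinovec Drnov\v{s}ek and Forstneri\v{c} \cite{DF} constructed proper holomorphic maps from strictly pseudoconvex domains of dimension at most $n-q$ into $q$-convex manifolds, under a condition on Morse indices. They also gave examples, built from complex tori, that show the limits of their theorem. In the next dimension, Theorem \ref{t:main} has the following consequence for maps that are regular at the boundary.

\begin{Cor}\label{c:maps}
Let $\Omega$ and $U$ be as in Theorem \ref{t:main}. Let $D$ be a relatively compact, smoothly bounded, strictly pseudoconvex domain in a complex manifold of dimension $n-q+1$. Suppose that $f\colon\ov D\to\ov\Omega$ is smooth, is holomorphic in $D$, sends $bD$ into $b\Omega$, and is transversal to $b\Omega$ along $bD$. Then $f(bD)\cap U=\emptyset$.
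\end{Cor}

\section{Almost invariant manifolds in the sphere}\label{s:sphere}

Throughout this section $q\ge2$, $S$ is the unit sphere in $\C^q$, and $\la v,w\ra=\sum v_l\bar w_l$. For a smooth real function $h$ on $\C^q$, put
\begin{equation}\label{e:V}
\omega_h=i\Big(\frac{\partial h}{\partial\bar y_1},\ldots,
\frac{\partial h}{\partial\bar y_q}\Big),\qquad
V_h(y)=ih\,y+\omega_h-\la\omega_h,y\ra y.
\end{equation}
On $S$ we have $\la V_h,y\ra=ih$, so $V_h$ is tangent to $S$. It is the contact vector field with Hamiltonian $h$, but we shall only use the formula \eqref{e:V}. Let $\cG$ be the group of diffeomorphisms of $S$ generated by the flows of all the fields $V_h$. The topological part of the proof of Theorem \ref{t:main} is the following statement.

\begin{Thm}\label{t:rigid}
There are $g_1,\ldots,g_J\in\cG$ and $\eps>0$ with the following property. Let $\Lambda$ be a nonempty compact smooth manifold without boundary, and let $\gamma\colon\Lambda\to S$ be smooth. Suppose that there are diffeomorphisms $\phi_1,\ldots,\phi_J$ of $\Lambda$ such that
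\begin{equation}\label{e:almost}
|\gamma\circ\phi_j-g_j\circ\gamma|\le\eps\quad\text{on }\Lambda,\qquad j=1,\ldots,J.
\end{equation}
Then $\dim\Lambda\ge 2q-1$.
\end{Thm}

\begin{Rem}
No bound is assumed on the topology of $\Lambda$, or on the derivatives of $\gamma$ and the $\phi_j$. This matters because a slice comes with no such bounds. The principle behind the proof is that homogeneity and finiteness of ranks force a sheaf to be locally constant. It is familiar from the theory of homology manifolds; see Bredon \cite{Br1} and Dydak and Walsh \cite{DW}. We need a version in which the homogeneity is only approximate.
\end{Rem}

By a {\it cap} with center $p\in S$ we mean a set
$$
B(p,\delta)=\big\{y\in S\colon |1-\la y,p\ra|<\delta\,|1+\la y,p\ra|\big\},
\qquad 0<\delta<\infty .
$$
The caps with center $p$ form a neighborhood basis at $p$. For $h_p(y)=-2\im\la y,p\ra$, formula \eqref{e:V} gives $\omega_{h_p}=p$ and $V_{h_p}(y)=p-\la y,p\ra y$. Along the flow of this field, $w=\la y,p\ra$ satisfies $\dot w=1-w^2$, so $(1-w)/(1+w)$ is multiplied by $e^{-2t}$ in time $t$.

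It follows that the closure of $B(p,\delta)$ is given by the corresponding weak inequality. The flow maps this closed cap into itself for $t\ge0$, and contracts it uniformly to $p$ as $t\to\infty$. Note also that $S\setminus B(p,\delta)=\ov{B(-p,1/\delta)}$.

\begin{Lem}\label{l:compress}
Let $K_1,\ldots,K_s$ be pairwise disjoint closed caps, and let $O_1,\ldots,O_s$ be nonempty open subsets of $S$. Then there is $g\in\cG$ with $g(K_a)\subset O_a$ for all $a$.
\end{Lem}

\begin{proof}
We first recall why $\cG$ is transitive on $s$-tuples of distinct points (cf.\ Boothby \cite{Bo}). By \eqref{e:V}, a suitable choice of the $1$-jet of $h$ at $y$ makes $V_h(y)$ any prescribed vector in $T_yS$. This can be done independently at $s$ distinct points. By the inverse function theorem, the orbits of $\cG$ in the space of $s$-tuples of distinct points are open. That space is connected because $\dim S\ge3$, so there is only one orbit.

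Let $p_a$ be the center of $K_a$, and choose $g'\in\cG$ with $g'(p_a)\in O_a$ for all $a$. Choose $h$ equal to $h_{p_a}$ near $K_a$ for each $a$. The flow of $V_h$ contracts each $K_a$ to $p_a$. We take for $g$ this flow at a sufficiently large time, followed by $g'$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{t:rigid}$]
Put $N=2q-1$, and suppose that the theorem is false. Let $I$ be the set of pairs $(G,\eps)$, with $G\subset\cG$ finite and nonempty and $\eps>0$. It is directed by enlarging $G$ and decreasing $\eps$. For each $\alpha=(G,\eps)\in I$ there are a nonempty compact manifold $\Lambda_\alpha$ without boundary, of dimension less than $N$, and a smooth map $\gamma_\alpha\colon\Lambda_\alpha\to S$ such that \eqref{e:almost} can be satisfied for every element of $G$. We say that a statement holds {\it eventually} if it holds for all $\alpha\ge\alpha_0$, for some $\alpha_0\in I$.

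For an open set $O\subset S$, let $H^k_\alpha(O)$ be the $k$th de Rham cohomology group of $\gamma_\alpha^{-1}(O)$. For caps $A,A'$ with $\ov A\subset A'$, put
$$
r^k_\alpha(A,A')=\rk\big(H^k_\alpha(A')\to H^k_\alpha(A)\big).
$$
This rank is finite, because there is a compact manifold with boundary lying between $\gamma_\alpha^{-1}(A)$ and $\gamma_\alpha^{-1}(A')$.

We claim that, for any two such pairs $(A,A')$ and $(C,C')$,
\begin{equation}\label{e:ranks}
r^k_\alpha(A,A')=r^k_\alpha(C,C')\quad\text{eventually}.
\end{equation}
The sets $\ov A$ and $S\setminus A'$ are disjoint closed caps. Lemma \ref{l:compress} gives $g\in\cG$ with
$$
g(\ov A)\subset C,\qquad g(S\setminus A')\subset S\setminus\ov{C'}.
$$
Hence there is eventually a diffeomorphism $\phi$ of $\Lambda_\alpha$ that maps $\gamma_\alpha^{-1}(A)$ into $\gamma_\alpha^{-1}(C)$, and maps the complement of $\gamma_\alpha^{-1}(A')$ into the complement of $\gamma_\alpha^{-1}(C')$. Since $\phi$ is bijective,
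$$
\phi\big(\gamma_\alpha^{-1}(A)\big)\subset\gamma_\alpha^{-1}(C)
\subset\gamma_\alpha^{-1}(C')\subset\phi\big(\gamma_\alpha^{-1}(A')\big).
$$
Thus $r^k_\alpha(A,A')\le r^k_\alpha(C,C')$. Exchanging the two pairs proves \eqref{e:ranks}.

We now pass to a limit. For a family of vector spaces $(W_\alpha)_{\alpha\in I}$, let $[W_\alpha]$ denote the quotient of $\prod_\alpha W_\alpha$ by the families that are eventually zero. This operation is exact. Moreover, a family of linear maps that is eventually bijective induces a bijection. Let $\cC^k$ be the sheaf on $S$ associated with the presheaf
$$
O\longmapsto\big[\mathcal A^k(\gamma_\alpha^{-1}(O))\big],
$$
where $\mathcal A^k$ denotes smooth real $k$-forms. Exterior differentiation makes $\cC^\bullet$ a complex, and
\begin{equation}\label{e:short}
\cC^k=0\quad\text{for }k\ge N.
\end{equation}
Through the maps $\gamma_\alpha^*$, each $\cC^k$ is a module over the sheaf of smooth functions on $S$. It is therefore fine. By exactness, the $k$th cohomology sheaf $\cH^k$ of $\cC^\bullet$ is associated with the presheaf $O\mapsto[H^k_\alpha(O)]$.

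Next we show that $\cH^k$ is locally constant. Fix caps $B,B'$ with $\ov B\subset B'$. For a cap $A\subset B$, let $E_\alpha(A)$ be the image of $H^k_\alpha(B')$ in $H^k_\alpha(A)$. We have two consequences of \eqref{e:ranks}.

\smallskip
(a) The restriction map $E_\alpha(B)\to E_\alpha(A)$ is eventually bijective. Indeed, it is surjective, and the two spaces eventually have the same finite dimension.

\smallskip
(b) If $A'$ is a cap with $\ov A\subset A'\subset B$, then the image of $H^k_\alpha(A')\to H^k_\alpha(A)$ eventually equals $E_\alpha(A)$. Indeed, it contains $E_\alpha(A)$ and eventually has the same finite dimension.

\smallskip
Restriction defines a map from the constant sheaf on $B$ with stalk $[E_\alpha(B)]$ to $\cH^k|_B$. It is injective on stalks by (a) and surjective on stalks by (b). Hence $\cH^k$ is locally constant. Since $S$ is simply connected, $\cH^k$ is constant.

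The sheaf $\cH^0$ is not zero. Otherwise the section given by the constant functions $1$ would vanish locally. Then $S$ would be covered by finitely many open sets whose preimages under $\gamma_\alpha$ are eventually empty, contradicting $\Lambda_\alpha\ne\emptyset$.

Let $l\ge0$ be the largest integer with $\cH^l\neq0$. Since the sheaves $\cC^k$ are fine, there is a spectral sequence (see \cite[Chapter IV]{Br2})
$$
E_2^{a,k}=H^a(S,\cH^k)\ \Longrightarrow\ H^{a+k}\big(\cC^\bullet(S)\big).
$$
Its terms vanish for $a>N$ and for $k>l$, so no nonzero differential enters or leaves the position $(N,l)$. The term $H^N(S,\cH^l)$ is isomorphic to the stalk of $\cH^l$ and is not zero. Therefore $H^{N+l}(\cC^\bullet(S))\ne0$, which contradicts \eqref{e:short}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

Put $d=n-q\ge1$. We write points of $\C^n$ as $(x,y)\in\C^d\times\C^q$, with $x=(z,u)\in\C\times\C^{d-1}$, and set $\pr(x,y)=x$. Fix $g_1,\ldots,g_J$ and $\eps$ as in Theorem \ref{t:rigid}.

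We begin by constructing a hypersurface for which transport along the Levi null space realizes the $g_j$. The analogous link between the null foliation of a solution of the homogeneous Monge--Amp\`ere equation \cite{BK} and Hamiltonian flows is due to Semmes \cite{Se} and Donaldson \cite{Do}. Here the Levi form need only degenerate over a one-dimensional set in the $x$-space, so there is no differential equation to solve.

Each $g_j$ is a finite composition of time-one maps of fields $V_h$. Running these flows one after another, we obtain a smooth real function $h_j(t,y)$ on $(\R/2\pi\mathbb Z)\times\C^q$, vanishing for $t$ near $0$, such that $g_j$ is the flow from $t=0$ to $t=2\pi$ of $V_j:=V_{h_j(t,\cdot)}$. Put $\omega_j=\omega_{h_j(t,\cdot)}$ and
\begin{equation}\label{e:b}
b_j(t,y)=|V_j|^2-2\re\la V_j,\omega_j\ra.
\end{equation}
Consider the connected compact sets
$$
\Gamma_0=[1,J]\cup\bigcup_{j=1}^J\{|z|=j\}\subset\C,
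\qquad \Gamma=\Gamma_0\times\{0\}\subset\C^d.
$$
Near the $j$th circle write $z=je^{i\tau}$, with $\tau=t+is$. Let $\chi(s)$ be a cutoff function equal to $1$ near $0$, with support so small that the corresponding annuli are disjoint. Define
\begin{equation}\label{e:Phi}
\Phi(x,y)=1-|y|^2+\chi(s)\big(-2s\,h_j(t,y)+2s^2\,b_j(t,y)\big)
\end{equation}
over the $j$th annulus, and $\Phi=1-|y|^2$ elsewhere. Then $\Phi=1-|y|^2$ whenever $x\in\Gamma$, and also whenever $z$ is near $[1,J]$.

For $(x,y)\in\Gamma\times S$, define a complex linear map $\Theta(x,y)\colon\C^d\to\C^q$ by
$$
\Theta(x,y)\xi=
\begin{cases}
d\tau(\xi)\,V_j(t,y), & z=je^{it},\\
0, & z\in[1,J].
\end{cases}
$$
The two formulas agree where both apply, so $\Theta$ is continuous.

\begin{Lem}\label{l:levi}
At each point of $\Gamma\times S$, the graph of $\Theta$ lies in $\ker\partial\Phi$, and
\begin{equation}\label{e:levi}
\cL_\Phi(\xi,v)=-|v-\Theta\xi|^2\qquad\text{for }(\xi,v)\in\ker\partial\Phi.
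\end{equation}
\end{Lem}

\begin{proof}
Over the segment this is immediate. Over the $j$th circle we use $\tau$ as a holomorphic coordinate and put $a=d\tau(\xi)$. The function $\Phi$ does not depend on $u$, and at $s=0$ we have
\begin{gather*}
\Phi_\tau=ih_j,\qquad \Phi_{y_l}=-\bar y_l,\\
\Phi_{\tau\bar\tau}=b_j,\qquad
\Phi_{y_l\bar\tau}=-i\frac{\partial h_j}{\partial y_l},\qquad
\Phi_{y_l\bar y_k}=-\delta_{lk}.
\end{gather*}
Thus $(\xi,v)\in\ker\partial\Phi$ if and only if $\la v,y\ra=iah_j$. Equivalently, $v=aV_j+v'$ with $\la v',y\ra=0$. Moreover,
$$
\cL_\Phi(\xi,v)=b_j|a|^2+2\re\la v,a\omega_j\ra-|v|^2.
$$
By \eqref{e:V}, $V_j-\omega_j$ is a complex multiple of $y$, so it is orthogonal to $v'$. Therefore
$$
\cL_\Phi(\xi,v)=\big(b_j+2\re\la V_j,\omega_j\ra-|V_j|^2\big)|a|^2-|v'|^2.
$$
The first term vanishes by \eqref{e:b}.
\end{proof}

Put $K=\Gamma\times\{|y|\le2\}$. We show next that property (i) of Theorem \ref{t:main} holds for every domain that is close to this model along $K$.

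\begin{Pro}\label{p:transport}
There is $\kappa>0$ with the following property. Let $\Omega\subset\C^n$ be a bounded domain with smooth boundary. Suppose that, in some neighborhood of $K$, it is given by $\{r<0\}$, where $r$ is smooth and all derivatives of $r-\Phi$ of order at most $2$ are bounded by $\kappa$ on $K$. Then $b\Omega\cap K$ is nonempty, and it has an open neighborhood $U$ in $b\Omega$ for which Theorem \ref{t:main}{\rm (i)} holds.
\end{Pro}

\begin{proof}
Let $\eps_1>0$ be a small number, to be fixed below. For small $\kappa$, the zero set of $r$ in $K$ is nonempty, and on it $dr\ne0$ and $\big||y|-1\big|\le\kappa$. This zero set is therefore $b\Omega\cap K$. If $\kappa$ is small enough, depending on $\eps_1$, the following also hold at each $p=(x,y)\in b\Omega\cap K$.

\smallskip
(a) The form $\cL_r$ is negative definite on $\{0\}\times\C^q$.

\smallskip
(b) Every $d$-dimensional complex subspace of $T^c_pb\Omega$ on which $\cL_r\ge0$ is the graph of a linear map $\C^d\to\C^q$ at distance less than $\eps_1$ from $\Theta(x,y/|y|)$.

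\smallskip
Statement (a) holds because $\Phi=1-|y|^2$ over $\Gamma$. Suppose that (b) failed for a sequence of values of $\kappa$ tending to $0$. After passing to a subsequence, the points would converge to a point of $\Gamma\times S$. The subspaces would converge to a $d$-dimensional subspace of $\ker\partial\Phi$ on which $\cL_\Phi\ge0$. By Lemma \ref{l:levi} this limit is the graph of $\Theta$, a contradiction.

Let $G$ be a connected open neighborhood of $\Gamma$ in $\C^d$, and put
$$
U=b\Omega\cap\big(G\times\{|y|\le2\}\big).
$$
We take $G$ so small that $|y|<2$ on $U$, that $r$ is a defining function near $U$, and that (a) holds on $U$. Then $U$ is open in $b\Omega$, and $\pr\colon U\to G$ is proper.

Let $F\colon M\to b\Omega$ be $q$-admissible, and suppose that $M_0=F^{-1}(U)$ is nonempty. Write $F=(F_1,F_2)$, with values in $\C^d\times\C^q$. By (a), a $d$-dimensional subspace on which $\cL_r\ge0$ projects isomorphically onto $\C^d$. Hence $F_1\colon M_0\to G$ is a proper submersion. Its image is open and closed, so it is all of $G$. In particular,
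$$
\Lambda=\{m\in M_0\colon F_1(m)=(1,0)\}
$$
is a nonempty compact manifold without boundary, of dimension $\dim M-2d$. Define $\gamma\colon\Lambda\to S$ by $\gamma=F_2/|F_2|$.

For each $j$, consider the loop in $\Gamma$ that runs along the segment from $z=1$ to $z=j$, goes once around the $j$th circle, and returns along the segment. We parametrize the straight pieces by arc length and the circle by $z=je^{it}$, $0\le t\le2\pi$. Let $x(t)$, $t_0\le t\le t_1$, be one of these pieces. Then
$$
M'=\{(t,m)\in[t_0,t_1]\times M_0\colon F_1(m)=x(t)\}
$$
is a compact manifold with boundary. By admissibility and (b), at each point of $M'$ there is a tangent vector $Z$ with
\begin{equation}\label{e:lift}
dt(Z)=1,\qquad
\big|dF_2(Z)-\Theta\big(x(t),F_2/|F_2|\big)\dot x(t)\big|<J\eps_1 .
\end{equation}
Among vectors with $dt(Z)=1$, the inequality is an open and convex condition. A partition of unity therefore gives a smooth vector field $Z$ on $M'$ satisfying \eqref{e:lift}. Its flow is a diffeomorphism from the fiber over $t_0$ to the fiber over $t_1$. Composing these maps along the loop, we obtain a diffeomorphism $\phi_j$ of $\Lambda$.

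Let $y(t)$ be the value of $F_2$ along a trajectory of $Z$, and put $\hat y=y/|y|$. The derivative of $\hat y$ is $|y|^{-1}$ times the real orthogonal projection of $\dot y$ onto $T_{\hat y}S$. The vector $\Theta(x,\hat y)\dot x$ equals $0$ on the straight pieces and $V_j(t,\hat y)$ on the circle, so it lies in $T_{\hat y}S$. Since $\big||y|-1\big|\le\kappa$, it follows from \eqref{e:lift} that
$$
\Big|\frac{d\hat y}{dt}-\Theta(x,\hat y)\dot x\Big|\le C_1(\eps_1+\kappa).
$$
Gronwall's inequality now gives
$$
|\gamma\circ\phi_j-g_j\circ\gamma|\le C_2(\eps_1+\kappa),\qquad j=1,\ldots,J.
$$
The constants $C_1$ and $C_2$ depend only on $J$ and the functions $h_j$. We fix $\eps_1$, and then $\kappa$, so that the right side is at most $\eps$. Theorem \ref{t:rigid} yields $\dim M-2d\ge2q-1$, that is, $\dim M\ge2n-1$.
\end{proof}

It remains to find a strictly $q$-pseudoconvex domain to which Proposition \ref{p:transport} applies.

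\begin{Lem}\label{l:domain}
For every $\kappa>0$ there is a bounded strictly $q$-pseudoconvex domain with smooth boundary that satisfies the hypothesis of Proposition \ref{p:transport}.
\end{Lem}

\begin{proof}
We may assume that $\kappa<1/2$. The function $\sin^2(\pi|z|)$ vanishes with its differential on the circles $|z|=j$, and has positive Laplacian there. Choose a smooth function $\theta(z)\ge0$ that vanishes near these circles and is positive at those points of $[1,J]$ where the Laplacian of $\sin^2(\pi|z|)$ is nonpositive. For large $\lambda$, the function
$$
\sigma(x)=\sin^2(\pi|z|)+\lambda\,\theta(z)(\im z)^2+|u|^2
$$
is strictly plurisubharmonic at every point of $\Gamma$. For $\eta>0$, put
$$
\Phi_\eta=\Phi+\eta\sigma,\qquad
\Sigma=\{(x,y)\colon x\in\Gamma,\ |y|^2=1+\eta\sigma(x)\}.
$$
Thus $\Sigma$ is the zero set of $\Phi_\eta$ over $\Gamma$.

We check that, for small $\eta$, the form $\cL_{\Phi_\eta}$ has $d$ positive eigenvalues on $\ker\partial\Phi_\eta$ at each point of $\Sigma$. Over the circles, $\sigma$ and $d\sigma$ vanish. By Lemma \ref{l:levi}, the vectors $(\xi,\Theta\xi)$ lie in $\ker\partial\Phi_\eta$, and
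$$
\cL_{\Phi_\eta}(\xi,\Theta\xi)=\eta\,\cL_\sigma(\xi)>0\qquad\text{for }\xi\ne0.
$$
Near the segment, $\Phi_\eta=1+\eta\sigma-|y|^2$. The vectors $\big(\xi,\eta\,\partial\sigma(\xi)\,y/|y|^2\big)$ lie in $\ker\partial\Phi_\eta$, and on them $\cL_{\Phi_\eta}$ equals
$$
\eta\,\cL_\sigma(\xi)-\eta^2|\partial\sigma(\xi)|^2/|y|^2 .
$$
This is positive definite in $\xi$ for small $\eta$. We fix such an $\eta$, taking it so small that the derivatives of $\eta\sigma$ of order at most $2$ are bounded by $\kappa/2$ on $K$.

Put $\Psi=e^{\mu\Phi_\eta}-1$. Then
$$
\cL_\Psi=\mu e^{\mu\Phi_\eta}\big(\cL_{\Phi_\eta}+\mu|\partial\Phi_\eta|^2\big).
$$
For large $\mu$, this form has at least $d+1$ positive eigenvalues on $\C^n$ at all points near the compact set $\Sigma$. Consequently, there are $\delta\in(0,1/4)$, a bounded open neighborhood $G_0$ of $\Gamma_0$ in $\C$, and a ball $G_1$ about $0$ in $\C^{d-1}$ such that $\cL_\Psi$ has at least $d+1$ positive eigenvalues on $P\cap\{|\Psi|\le3\delta\}$, where
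$$
P=G_0\times G_1\times\{|y|<3\}.
$$
The set $P$ is pseudoconvex. Let $\psi$ be a smooth strictly plurisubharmonic exhaustion function on $P$ with $\psi<-1$ on $K$.

Let $\max_\delta$ be a regularized maximum on $\R^2$. It is smooth and convex, and its two partial derivatives are nonnegative with sum $1$. It lies between $\max$ and $\max+\delta$, and equals $\max$ when its arguments differ by at least $\delta$. The function $\rho=\max_\delta(\Psi,\psi)$ exhausts $P$. Choose a regular value $c$ of $\rho$ with
$$
|c|<\delta,\qquad \mu^{-1}|\log(1+c)|<\kappa/2 .
$$
Then $\{\rho<c\}$ is relatively compact in $P$ and has smooth boundary.

Consider a point where $\rho=c$. If $\Psi<-3\delta$ there, then $\psi>-2\delta$, and $\rho=\psi$ nearby. Otherwise $|\Psi|\le3\delta$, and convexity of $\max_\delta$ gives
$$
\cL_\rho\ge a\,\cL_\Psi+(1-a)\,\cL_\psi\qquad\text{for some }a\in[0,1].
$$
In either case $\cL_\rho$ has at least $d+1$ positive eigenvalues on $\C^n$, and hence at least $d$ on $\ker\partial\rho$. So every component of $\{\rho<c\}$ is strictly $q$-pseudoconvex.

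Near $K$ we have $\psi<-1$. There $\{\rho<c\}=\{\Psi<c\}=\{r<0\}$, with
$$
r=\Phi_\eta-\mu^{-1}\log(1+c),
$$
and $r-\Phi$ satisfies the required bound. Finally, $K\cap\{r\le0\}$ is a bundle of spherical shells over $\Gamma$, so it is connected. The finitely many components of $\{\rho<c\}$ have disjoint closures, so exactly one of these closures meets $K$. The corresponding component is the required domain.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{t:main}$]
Let $\kappa$ be as in Proposition \ref{p:transport}, and apply Lemma \ref{l:domain} with $\kappa/2$. The resulting domain has a smooth global defining function equal to $r$ near $K$. Every sufficiently small smooth $C^2$ perturbation of this function, on a large closed ball, defines in that ball a strictly $q$-pseudoconvex domain satisfying the hypothesis of Proposition \ref{p:transport}. We may take the perturbed function to be a polynomial. This gives a domain $\Omega$ with real-analytic boundary for which (i) holds, and (i) persists under further small perturbations.

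To deduce (ii), let $X$ be a slice whose Levi form has at least $n-q$ nonnegative eigenvalues everywhere. Then $M=X\cap b\Omega$ is a compact manifold of dimension $2\dim X-1$, and its inclusion in $b\Omega$ is $q$-admissible. If $X$ meets $U$, then (i) gives $\dim X=n$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{c:maps}$]
Let $r$ be a defining function of $\Omega$. By transversality, $r\circ f$ is a defining function of $D$ near $bD$. Hence $v\mapsto\cL_r(df(v))$ is positive definite on $T^cbD$, which has dimension $n-q$. In particular, $df$ is injective on $T^cbD$, and $f|_{bD}$ is $q$-admissible. Since $\dim bD=2(n-q)+1<2n-1$, the conclusion follows from Theorem \ref{t:main}(i).
\end{proof}

\section{Further results on slices}

We first treat the case $q=n$, which completes the proof of Corollary \ref{c:problem}.

\begin{Pro}\label{p:lines}
Let $\Omega\subset\C^n$ be a bounded domain with smooth boundary, and let $p\in b\Omega$. Almost every complex line $X$ through $p$ is transversal to $b\Omega$, and $X\cap\Omega$ is then strictly pseudoconvex.
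\end{Pro}

\begin{proof}
Consider the projection $b\Omega\setminus\{p\}\to\mathbb P^{n-1}$ from $p$. A line through $p$ is transversal to $b\Omega$ away from $p$ exactly when it is a regular value of this map. It is transversal at $p$ unless its direction lies in $T^c_pb\Omega$. The first assertion therefore follows from Sard's theorem. The second holds because every smoothly bounded open set in the plane is strictly pseudoconvex.
\end{proof}

The next standard observation shows that the dimension $n-q+1$ in the last assertion of Theorem \ref{t:main}(ii) cannot be lowered.

\begin{Pro}\label{p:small}
Let $\Omega\subset\C^n$ be bounded and strictly $q$-pseudoconvex, let $p\in b\Omega$, and let $1\le k\le n-q$. Then $\Omega$ has a strictly pseudoconvex slice of dimension $k$ through $p$.
\end{Pro}

\begin{proof}
Choose local holomorphic coordinates centered at $p$ in which
$$
r(Z)=\re Z_n+\cL_r(Z)+O(|Z|^3),
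$$
where $\cL_r$ is evaluated at $p$. There is a $k$-plane $L_0\subset\{Z_n=0\}$ on which $\cL_r$ is positive definite. For a small ball $B$ about $0$, the function $r$ is strongly convex on $L_0\cap\ov B$ and positive on $L_0\cap bB$. Both properties persist for a nearby $k$-plane $L$ through $0$, which we choose not contained in $\{Z_n=0\}$. Since $d(r|_L)(0)\ne0$, the minimum of $r$ on $L\cap\ov B$ is negative. Hence $X=L\cap B$ is transversal to $b\Omega$, and $X\cap\Omega$ is strongly convex. Finally, $X$ is closed in the complement of $L\cap bB$, which is a neighborhood of $\ov\Omega$.
\end{proof}

The proof of Theorem \ref{t:rigid} does not say which $g_j$ to use. For slices of dimension $n-q+1$, which is the case in the Problem, the manifold $\Lambda$ has dimension one. There the family can be specified and the proof reduces to a count. Fix four caps $B_1,\ldots,B_4$ with disjoint closures. By Lemma \ref{l:compress}, for every map $f$ of $\{1,2,3,4\}$ into itself there is $g_f\in\cG$ with $g_f(\ov{B_a})\subset B_{f(a)}$ for all $a$. We add two more elements of $\cG$: for a fixed $p\in S$, one maps $\ov{B(p,1)}$ into $B_1$ and the other maps $\ov{B(-p,1)}$ into $B_1$.

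\begin{Pro}\label{p:curves}
For this family and sufficiently small $\eps$, condition \eqref{e:almost} cannot hold with $\Lambda$ a nonempty finite union of circles.
\end{Pro}

\begin{proof}
Suppose that it holds, and put $\Lambda_a=\gamma^{-1}(\ov{B_a})$. The two closed caps $\ov{B(\pm p,1)}$ cover $S$, so $\Lambda_1\neq\emptyset$. For every $f$ there is a di\-ffeo\-mor\-phism of $\Lambda$ that maps each $\Lambda_a$ into $\Lambda_{f(a)}$. Taking $f$ constant, we see that each $\Lambda_a$ meets at least as many circles as $\bigcup_b\Lambda_b$ does. Hence some circle meets all four sets.

For disjoint closed sets $P,Q\subset\Lambda$, let $\nu(P,Q)$ be the number of components of $\Lambda\setminus(P\cup Q)$ with one endpoint in $P$ and the other in $Q$. This number is finite, is invariant under diffeomorphisms, and does not decrease when $P$ and $Q$ are enlarged. Given a partition of the four indices into two nonempty parts, let $P$ and $Q$ be the corresponding unions of the $\Lambda_a$. By taking $f$ constant on each part, we get $\nu(P,Q)\le\nu(\Lambda_a,\Lambda_b)$ for all $a\ne b$. By monotonicity, $\nu(P,Q)$ therefore has the same value $\nu_0$ for all seven partitions.

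Let $T$ be the number of components of $\Lambda\setminus\bigcup_a\Lambda_a$ whose endpoints lie in two different sets $\Lambda_a$. The first paragraph shows that $T>0$. Each such component is counted by exactly two of the four partitions of type $1+3$, and by exactly two of the three partitions of type $2+2$. Thus $4\nu_0=2T=3\nu_0$, which is impossible.
\end{proof}

We close by noting what is not decided here. Pseudoconvex slices give a sufficient condition for $q$-holomorphic convexity. Theorem \ref{t:main} shows that this condition can fail for every $2\le q\le n-1$, but it does not settle Basener's problem itself. We do not know whether the domains constructed above are $q$-holomorphically convex.

\end{document}
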